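\documentclass[12pt,notitlepage]{amsart}
\usepackage{amssymb}

\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{subsct}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Limits of Weierstrass points]
{An elementary proof of the Esteves--Nogueira theorem on limits of
Weierstrass points}
\author{Claude}
\date{Autonomous unpublished manuscript}

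\begin{abstract}
Let a family of linear systems on Gorenstein curves in characteristic 0
degenerate to a strongly nondegenerate system of sections of a torsion-free,
rank-1 sheaf. Esteves and Nogueira proved that the limit of the Weierstrass
divisors contains the intrinsic Weierstrass scheme of the limit system, and that
its 0-cycle is the Weierstrass cycle of that system. We give a short local proof,
under the same hypotheses, in which both assertions are read off from one
equality of ideals. It uses neither duality for torsion-free sheaves, nor base
change for Ext, nor relative dualizing complexes.
\end{abstract}

\maketitle

\section{Introduction}

When a smooth curve degenerates, some of the Weierstrass points of a linear system
on it may run into the singularities of the limit curve. If that curve is Gorenstein
and the line bundle stays a line bundle, these points are accounted for by the
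Wronskian studied by Widland, Lax and Garcia (\cite{WL}, \cite{GL}); see
\cite{Lax}, Prop.~2, and the survey \cite{GR}. In general, though, one has to accept
a torsion-free, rank-1 sheaf as the limit of the line bundles, as Kleiman did in
\cite{Kl}.

Esteves and Nogueira \cite{EN} treated this case. To a strongly nondegenerate
system $(\I,\epsilon)$ of sections of such a sheaf they attached a 0-cycle
$R(\I,\epsilon)$ and a finite scheme $Z(\I,\epsilon)$. Their main result,
\cite{EN}, Thm.~8.4, says that, however $(\I,\epsilon)$ is approached by ordinary
linear systems, the limit of the Weierstrass divisors has cycle $R(\I,\epsilon)$
and contains $Z(\I,\epsilon)$.

Their proof is the only one we know of, and it is built on duality. The scheme
$Z(\I,\epsilon)$ is constructed by using reflexivity and the conductor
(\cite{EN}, 5.1, 6.1 and 6.2). The limit is realized as the zero scheme of a section
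of an auxiliary flat family of torsion-free sheaves. Such zero schemes are shown to
be flat and compatible with base change by means of the vanishing of an Ext sheaf
and the theorems of Altman and Kleiman \cite{AK} (\cite{EN}, 3.2, 7.2 and 7.3).
Finally, the Wronskian of a family is formed with the relative fundamental class of
Ang\'eniol and El Zein \cite{AE}, whose restriction to the fibers must then be
identified (\cite{EN}, 8.2).

Here we prove the same statement, Theorem~\ref{main}, without these tools. Let
$A$ be the local ring of the total space at a point of the special fiber $t=0$.
The sheaf is given there by an ideal $I$, and a system of rank $r$ has a Wronskian
$w\in A$. The ideal $\fa$ of the closure of the generic Weierstrass divisor satisfies
$$
\fa I^{r+1}=wA\quad\text{after inverting $t$.}
$$
Counting lengths gives the cycle of the limit. Moreover, $\fa I^{r+1}\subseteq wA$,
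because $A/wA$ has no $t$-torsion. Modulo $t$, this inclusion says exactly that the
limit contains the intrinsic scheme. The two supporting facts also have direct
proofs. The Wronskian on the special fiber lies in the $(r+1)$-th power of the
ideal because regular forms on the normalization have no residues
(Lemma~\ref{power}). And the derivation needed to form $w$ is given by the trace of
a product of two matrices (Lemma~\ref{derivation}).

Several ingredients are borrowed. The plan for the cycle, to embed the sheaf in an
invertible one with flat cokernel and subtract $r+1$ times that cokernel, is that of
\cite{EN}. The length count, Lemma~\ref{count}, is a local form of conservation of
number; \cite{EN} quotes it from \cite{E}, Prop.~3.4, and we include a proof. The
intrinsic scheme is already computed as a transporter in \cite{EN}, Ex.~8.6.
The device of choosing an element that generates a module on the normalization is
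applied to the dual sheaf in \cite{EN}, Prop.~6.1, following \cite{EGK},
Lemma~4.2; we apply it to the sheaf itself. The description of regular differentials
by traces goes back to Dedekind's complementary module (see \cite{KW}), and the matrix
formula is the case of 1-forms of the trace of differential forms (see \cite{An} and
\cite{Li}). Beyond textbook algebra, however, the proof quotes just two classical
facts about a single curve: the regular differentials on a Gorenstein curve form an
invertible sheaf, and residues commute with traces.

The paper is arranged as follows. In Section~\ref{curves} we put the definitions of
$R(\I,\epsilon)$ and $Z(\I,\epsilon)$ in local form. In Section~\ref{families} we
prove the lemmas we need about one-parameter families. In Section~\ref{limits} we
prove the theorem and work out an example.

\section{Weierstrass points on Gorenstein curves}\label{curves}

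\begin{subsct}
{\it Terminology.} Curves are reduced, projective and of pure dimension 1 over an
algebraically closed field of characteristic zero. They may be reducible or
disconnected. A coherent sheaf on a curve is \emph{torsion-free, rank-1} if it is
invertible at the generic points and has no other associated points.

We write $\ell$ for length, and $[Y]:=\sum_P\ell(\O_{Y,P})[P]$ for the cycle of a
finite subscheme $Y$. For ideals $\fa$ and $\fb$ of a ring $A$, we set
$(\fa:\fb):=\{a\in A\mid a\fb\subseteq\fa\}$.
\end{subsct}

\begin{subsct}
{\it Wronskians.} Given a derivation $\partial$ of a commutative ring and a tuple
$f=(f_0,\dots,f_r)$ of its elements, put
$w_\partial(f):=\det(\partial^if_j)_{0\leq i,j\leq r}$. For all $a$ and $b$ in the
ring,
\begin{equation}\label{scale}
w_{b\partial}(af)=a^{r+1}b^{\binom{r+1}{2}}w_\partial(f).
\end{equation}
Indeed, $(b\partial)^i(af_j)$ is $ab^i\partial^if_j$ plus a combination of lower
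derivatives of $f_j$ whose coefficients do not depend on $j$.
\end{subsct}

\begin{subsct}\label{canonical}
{\it Canonical derivations.} Let $C$ be a Gorenstein curve over $k$, and $P$ a closed
point. Let $A:=\O_{C,P}$, let $F$ be its total ring of fractions, and let
$\widetilde A\subseteq F$ be its normalization. The \emph{branches} at $P$ are the
points above $P$ on the normalization of $C$. A meromorphic differential $\tau$ is
\emph{regular} at $P$ if
$$
\sum_{Q\text{ branch at }P}\Res_Q(a\tau)=0\quad\text{for every }a\in A.
$$
The regular differentials form the dualizing sheaf $\omega_C$, which is invertible
because $C$ is Gorenstein; see \cite{Ro} and \cite{Co}, Thm.~5.2.3.

A local generator $\mu$ of $\omega_C$ defines a derivation $\partial$ of rational
functions by the rule $df=(\partial f)\mu$. We call such derivations
\emph{canonical}. If $\mu$ generates $\omega_C$ at $P$, then
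\begin{equation}\label{tilde}
\partial\widetilde A\subseteq A.
\end{equation}
Indeed, for $f\in\widetilde A$ and $a\in A$, the differential $a\,df$ has no pole at
any branch. So $df$ is regular at $P$.
\end{subsct}

\begin{lemma}\label{power}
In the notation of Subsection~\ref{canonical}, let $I\subseteq A$ be an ideal
containing a nonzerodivisor, and let $f_0,\dots,f_r\in I$. Then
$w_\partial(f)\in I^{r+1}$.
\end{lemma}

\begin{proof}
For each branch, the elements of $I$ whose order there is not minimal form a proper
$k$-subspace. As $k$ is infinite, some $h\in I$ lies in none of these subspaces.
Then $h$ is a nonzerodivisor and $f_j/h\in\widetilde A$ for all $j$. By
\eqref{scale},
$$
w_\partial(f)=\det\big(h\,\partial^i(f_j/h)\big).
$$
The entries with $i=0$ are the $f_j$, and the others lie in $hA$ by \eqref{tilde}.
So all the entries lie in $I$.
\end{proof}

\begin{subsct}\label{definitions}
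{\it The Weierstrass cycle and the intrinsic scheme.} We recall the definitions of
\cite{EN}, in the notation of Subsection~\ref{canonical}. A \emph{generalized linear
system} $(\I,\epsilon)$ of rank $r\geq0$ is a torsion-free, rank-1 sheaf $\I$ together
with a linear map $\epsilon\colon V\to\Gamma(C,\I)$, where $\dim V=r+1$. We assume it is
\emph{strongly nondegenerate}: for $v\neq0$, the section $\epsilon(v)$ vanishes at no
generic point of $C$.

Embed $\I$ in an invertible sheaf $\L$, for instance by a general map to a high power
of an ample sheaf. The image is $\I_Y\L$, where $\I_Y$ is the ideal sheaf of a finite
subscheme $Y$. A local generator of $\L$ identifies $\I_P$ with an ideal
$I\subseteq A$, and a fixed basis of $V$ then gives $f_0,\dots,f_r\in I$. Put
$w:=w_\partial(f)$. On each component through $P$ the $f_j$ are linearly independent
over $k$, the field of constants of $\partial$. So $w$ is a nonzerodivisor, by the
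Wronskian criterion for linear independence.

By \eqref{scale}, these determinants glue to a section of
$\L^{\ox r+1}\ox\omega_C^{\ox\binom{r+1}{2}}$. Its divisor is the
\emph{Weierstrass divisor} $W(\L,\epsilon)$, and the \emph{Weierstrass cycle} is
$$
R(\I,\epsilon):=[W(\L,\epsilon)]-(r+1)[Y].
$$
Let $\I^{r+1}$ be $\I^{\ox r+1}$ modulo torsion, that is, its image in
$\L^{\ox r+1}$. By Lemma~\ref{power}, the section just defined is a map
$\O_C\to\I^{r+1}\ox\omega_C^{\ox\binom{r+1}{2}}$. The image of the dual map is, by
definition, the ideal sheaf of the \emph{intrinsic Weierstrass scheme}
$Z(\I,\epsilon)$.

At $P$ these definitions read:
\begin{align}
\mult_PR(\I,\epsilon)&=\ell(A/wA)-(r+1)\ell(A/I),\label{Rloc}\\
\O_{Z(\I,\epsilon),P}&=A/(wA:I^{r+1}).\label{Zloc}
\end{align}
For the second, note that the linear maps $I^{r+1}\to A$ are the multiplications by
those $c\in F$ with $cI^{r+1}\subseteq A$. Their values $cw$ at $w$ are exactly the
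$a\in A$ with $aI^{r+1}\subseteq wA$.

Both formulas hold for \emph{every} identification of $\I_P$ with an ideal of $A$.
Indeed, two identifications differ by a quotient of nonzerodivisors. Multiplication by
a nonzerodivisor $a$ turns $(I,w)$ into $(aI,a^{r+1}w)$, by \eqref{scale}. This
preserves the transporter in \eqref{Zloc}, and adds $(r+1)\ell(A/aA)$ to each of the
two terms of the difference in \eqref{Rloc}. In particular, the choice of $\L$ is
immaterial.
\end{subsct}

\section{One-parameter families}\label{families}

\begin{subsct}\label{setup}
{\it Notation.} Let $\Lambda$ be a discrete valuation ring with uniformizer $t$,
fraction field $K$, and algebraically closed residue field $k$ of characteristic zero.
Let $S:=\Spec\Lambda$, with closed point $s$ and generic point $u$. Let
$\pi\colon C\to S$ be a \emph{family of Gorenstein curves}, that is, a flat projective
map with Gorenstein curves as geometric fibers. A \emph{family of torsion-free, rank-1
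sheaves} is an $S$-flat coherent sheaf on $C$ that is torsion-free, rank-1 on the
geometric fibers.

Fix a closed point $P$ of $C(s)$, and from now on let $A:=\O_{C,P}$ be the local ring
of the total space. A bar denotes reduction modulo $t$, so that
$\bar A=\O_{C(s),P}$. Call an ideal $\fb\subseteq A$ \emph{saturated} if $A/\fb$ has
no $t$-torsion, or equivalently, if $\fb=A\cap\fb A_t$, where $A_t:=A[1/t]$. In that
case $\bar\fb=\fb/t\fb$ is an ideal of $\bar A$.

We begin with a standard case of the local criterion for flatness.
\end{subsct}

\begin{lemma}\label{lift}
Let $\varphi\colon M\to N$ be a map of finite modules over a Noetherian local ring
whose maximal ideal contains $t$. Assume $N$ has no $t$-torsion. If $\bar\varphi$ is
injective, then $\varphi$ is injective and its cokernel has no $t$-torsion. Also, if
$N$ is free modulo $t$, then $N$ is free.
\end{lemma}

\begin{proof}
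If $\varphi(m)=tn$, then $m=tm'$ for some $m'$, and so $n=\varphi(m')$. Thus the
cokernel has no $t$-torsion. The case $n=0$ shows that $\ker\varphi=t\ker\varphi$,
whence $\ker\varphi=0$ by Nakayama's lemma. Lastly, lifts of a basis of $\bar N$
generate $N$ by Nakayama's lemma, and are independent by what we just proved.
\end{proof}

\begin{lemma}\label{embed}
If $\I$ is a family of torsion-free, rank-1 sheaves, then $\I_P$ is isomorphic to a
saturated ideal $I\subseteq A$ with $\ell(\bar A/\bar I)<\infty$.
\end{lemma}

\begin{proof}
Let $M:=\I_P$, and let $T$ be the set of $g\in A$ such that $\bar g$ is a
nonzerodivisor. Choose $m\in M$ giving a basis of $T^{-1}\bar M$ over $T^{-1}\bar A$.
Then $Am\cong A$ by Lemma~\ref{lift}. Since $T+tA\subseteq T$, the element $t$ lies in
the Jacobson radical of $T^{-1}A$. So $m$ generates $T^{-1}M$ by Nakayama's lemma,
that is, $gM\subseteq Am$ for some $g\in T$. Multiplication by $g$ is a map
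$M\to Am\cong A$, injective modulo $t$ because $\bar M$ is torsion-free. By
Lemma~\ref{lift}, it is an isomorphism onto a saturated ideal, and this ideal contains
$g$.
\end{proof}

\begin{lemma}\label{count}
Let $\fb,\fb_1,\dots,\fb_n$ be saturated ideals of $A$ whose reductions have finite
colength. If the $\fb_iA_t$ are invertible and their product is $\fb A_t$, then
$\ell(\bar A/\bar\fb)=\sum_i\ell(\bar A/\bar\fb_i)$.
\end{lemma}

\begin{proof}
Let a hat denote $t$-adic completion, and put $G:=\hat A[1/t]$ and
$\hat K:=\hat\Lambda[1/t]$. Let $\fc$ be any of the given ideals. Then
$\hat A/\fc\hat A$ is $t$-adically complete, and has no $t$-torsion because $\hat A$
is flat over $A$. So a $k$-basis of $\bar A/\bar\fc$ lifts to a $\hat\Lambda$-basis of
it, and
$$
\ell(\bar A/\bar\fc)=\dim_{\hat K}G/\fc G.
$$
Now consider the chain
$G\supseteq\fb_1G\supseteq\fb_1\fb_2G\supseteq\dots\supseteq\fb G$ of invertible
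ideals. Its $i$-th quotient is an invertible module over the Artinian ring
$G/\fb_iG$, hence is isomorphic to that ring. Add up the dimensions.
\end{proof}

The last lemma serves only to replace the relative fundamental class, which
\cite{EN} takes from the literature. A reader who grants that class may skip the
proof.

\begin{lemma}\label{derivation}
There are an affine neighborhood $U$ of $P$ in $C$ and a $\Lambda$-linear derivation
$\partial$ of $\Gamma(U,\O_C)$ that induces a canonical derivation on each geometric
fiber of $U$.
\end{lemma}

\begin{proof}
Embed $C$ in a projective space over $S$. Choose two linear forms with no common zero
on $C(s)$, and so, by properness, none on $C$. They define a finite map
$C\to\mathbb P^1_S$. The direct image of $\O_{C(s)}$ is torsion-free on
$\mathbb P^1_k$, hence locally free. So, by Lemma~\ref{lift}, the image of $P$ has an
open neighborhood $\Spec E$, with $E$ a localization of $\Lambda[x]$, whose preimage is
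$\Spec B$ for a finite free $E$-algebra $B$.

Fix a basis of $B$ over $E$. For $f\in B$, let $M_f$ be the matrix of multiplication by
$f$, and $M_f'$ its entrywise derivative with respect to $x$. Define
$$
D\colon B\longrightarrow B^*:=\Hom_E(B,E),\qquad (Df)(b):=\tr(M_bM_f').
$$
The product rule and the cyclic invariance of the trace give $D(fg)=g\,Df+f\,Dg$. So
$D$ is a $\Lambda$-linear derivation into the $B$-module $B^*$. Also, $Dx$ is the trace
map $\Tr\colon B\to E$, and the construction commutes with base change.

We claim that on each geometric fiber $X$ the pair $(B^*,D)$ becomes $(\omega_X,d)$,
restricted to the open set in question. Granting this, $B^*$ is invertible modulo $t$.
So, by Lemma~\ref{lift}, it is free on one generator $\mu$ over an affine neighborhood
$U$ of $P$, and the rule $Df=(\partial f)\mu$ defines the required derivation.

To prove the claim, let $\kappa$ be the ground field of $X$, and let $E$, $B$, $B^*$
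and $D$ now denote the base changes to $\kappa$. The ring $F:=B\ox_E\kappa(x)$ of
rational functions on $X$ is separable over $\kappa(x)$. Hence the meromorphic
differentials form the module $F\,dx$, and
$$
\theta\colon F\,dx\longrightarrow\Hom_E(B,\kappa(x)),\qquad
\theta(h\,dx)(b):=\Tr(bh),
$$
is an isomorphism. The derivations $\theta d$ and $D$ agree at $x$, so they are equal,
again by separability.

It remains to see that $h\,dx$ is regular on $\Spec B$ if and only if
$\Tr(Bh)\subseteq E$. For each closed point $c$ of $\Spec E$ and each $b\in B$,
$$
\sum_{Q\mapsto c}\Res_Q(bh\,dx)=\Res_c\big(\Tr(bh)\,dx\big),
$$
where $Q$ runs over the points above $c$ on the normalization of $X$; see \cite{Se},
Ch.~II, no.~12. The left side vanishes for all $b$ if and only if $h\,dx$ is regular at
every point of $X$ above $c$. Indeed, it involves only finite jets of $b$ at those
points, and these can be prescribed independently by the Chinese remainder theorem. The
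right side vanishes for all $b$ if and only if no $\Tr(bh)$ has a pole at $c$, because
we may multiply $b$ by powers of $x-c$. The claim follows.
\end{proof}

\section{Limits of Weierstrass divisors}\label{limits}

\begin{subsct}
{\it Families of systems.} Let $\pi\colon C\to S$ be as in Subsection~\ref{setup}. A
\emph{family of strongly nondegenerate generalized linear systems} of rank $r$ consists
of a family $\I$ of torsion-free, rank-1 sheaves and a map
$\epsilon\colon\V\to\pi_*\I$, with $\V$ free of rank $r+1$, that induces a strongly
nondegenerate system on each geometric fiber. We write $(\I(s),\epsilon_s)$ and
$(\I(u),\epsilon_u)$ for the restrictions to the two fibers.

If $\I(u)$ is invertible, the Weierstrass divisor on the geometric generic fiber
descends to $C(u)$, being Galois invariant. The result is the \emph{Weierstrass scheme}
of $(\I(u),\epsilon_u)$. This is the scheme so named in \cite{EN}, 8.3, since a closed
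subscheme of $C(u)$ is determined by its extension to an algebraic closure of $K$.
\end{subsct}

\begin{theorem}[Esteves--Nogueira]\label{main}
Let $\pi\colon C\to S$ be a family of Gorenstein curves over a discrete valuation ring
whose residue field is algebraically closed of characteristic zero. Let
$(\I,\epsilon)$ be a family of strongly nondegenerate generalized linear systems with
$\I(u)$ invertible. Denote by $W$ the schematic closure in $C$ of the Weierstrass
scheme of $(\I(u),\epsilon_u)$. Then $W(s)$ is finite,
$$
W(s)\supseteq Z(\I(s),\epsilon_s)\qquad\text{and}\qquad
[W(s)]=R(\I(s),\epsilon_s).
$$
\end{theorem}

\begin{proof}
We check the three assertions at a closed point $P$ of $C(s)$. Use Lemma~\ref{embed}
to identify $\I_P$ with a saturated ideal $I$ of $A=\O_{C,P}$, and thus $\I(s)_P$ with
$\bar I$. A basis of $\V$ gives $f_0,\dots,f_r\in I$. Take $\partial$ as in
Lemma~\ref{derivation}, and put $w:=w_\partial(f)$.

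Then $\bar A$, $\bar I$ and $\bar w$ are the data attached to $(\I(s),\epsilon_s)$ in
Subsection~\ref{definitions}. In particular, $\bar w$ is a nonzerodivisor. So, by
Lemma~\ref{lift}, $w$ is a nonzerodivisor and $wA$ is saturated. The ideal
$\fa\subseteq A$ of $W$ is saturated too, by the definition of schematic closure.

Locally on $\Spec A_t$, the ideal $I$ is generated by a nonzerodivisor $h$, and the
Weierstrass scheme has the equation $w_\partial(f/h)$. By \eqref{scale}, this is
$w/h^{r+1}$. Hence $\fa A_t$ is invertible and
\begin{equation}\label{key}
\fa I^{r+1}A_t=wA_t.
\end{equation}

As $\fa$ and $wA$ are saturated, \eqref{key} gives $w\in\fa$ and
$\fa I^{r+1}\subseteq wA$. Reducing modulo $t$, we get
$$
\bar w\bar A\subseteq\bar\fa\subseteq(\bar w\bar A:\bar I^{r+1}).
$$
The first inclusion shows that $W(s)$ is finite at $P$. By \eqref{Zloc}, the second
says that $W(s)$ contains $Z(\I(s),\epsilon_s)$ there. Finally, Lemma~\ref{count}
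applied to \eqref{key} gives
$$
\ell(\bar A/\bar\fa)=\ell(\bar A/\bar w\bar A)-(r+1)\ell(\bar A/\bar I),
$$
and by \eqref{Rloc} the right side is $\mult_PR(\I(s),\epsilon_s)$.
\end{proof}

\begin{remark}\label{transporter}
In fact $\fa=(wA:I^{r+1})$. For if $aI^{r+1}\subseteq wA$, then $a\in\fa A_t$ by
\eqref{key} and the invertibility of $IA_t$, and so $a\in\fa$. Thus the limit and the
intrinsic scheme are defined by the same transporter. For the former it is taken
before setting $t=0$, and for the latter afterwards.
\end{remark}

\begin{example}
The first limit in \cite{EN}, Ex.~8.6, obtained there by computer, can be checked by
hand. After a translation, the family is the plane cubic $z^2+2tz=y^2+y^3$, and the
system is cut by the lines through the origin. So $I=(y,z)$ and $f=(y,z)$. The
generator $dy/(2z+2t)$ of the regular differentials gives $\partial y=2z+2t$ and
$\partial z=2y+3y^2$, whence
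$$
w=y^3+2tz=y^2+2y^3-z^2.
$$
By Theorem~\ref{main}, the limit has length $6-2=4$ at the node. The two expressions
for $w$ show that $yz+2t(1+2y)$ multiplies each of $y^2$, $yz$ and $z^2$ into $wA$. So
$yz\in\bar\fa$, by Remark~\ref{transporter}. Since $yz\bar A$ has colength 4 as well,
the limit is the subscheme $yz=0$ at the node.
\end{example}

\end{document}
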